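\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\av}{\operatorname*{avg}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bE}{\mathbf{E}}

\begin{document}

\title{Codimension One Collapse with Bounded Ricci Curvature: Defect Measures and Almost Ricci Flat Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
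\maketitle

\begin{abstract}
We study sequences $M^n_i\to X^{n-1}$ with bounded Ricci curvature. No bound is assumed on sectional curvature, curvature integrals, topology or local covers, so the curvature may blow up near every point. We show that wherever $X$ is smooth the Einstein equation survives as a system of inequalities. Suppose $X$ is compact and smooth outside a set of codimension two. Then the Ricci curvature of the $M_i$ cannot be uniformly negative. If it tends to zero, then the limit measure is a multiple of the volume and $0\le \Rc_X\le\frac12R_Xg$. For $n=4$ this says that $X$ has nonnegative sectional curvature. Both inequalities are attained, and $X$ need not be Ricci flat. We also prove an almost flat theorem for Einstein manifolds which needs no sectional curvature bound.
\end{abstract}

\section{Introduction}

The subject of this paper is collapse under a two sided Ricci bound and no other curvature bound. Our starting point is a theorem of Naber and Tian \cite{NT}: if closed $n$-manifolds of unit diameter satisfy $|\sec|\le K$ and $|\Rc|\to0$, then every Gromov Hausdorff limit is a Ricci flat orbifold. They point out that this fails without the sectional bound. We ask what the Einstein equation still says about the limit once that bound is gone, and we give an answer when one dimension collapses.

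It helps to begin with the simplest picture. Let $M$ have a free isometric circle action with quotient $(X,g)$, orbit length $\rho$, unit vertical field $\xi$ and O'Neill tensor $A$. Then
\begin{equation}\label{e:model}
\Rc_M(\xi,\xi)=-\frac{\Delta\rho}{\rho}+|A|^2,\qquad
\Rc_M|_{\xi^\perp}=\Rc_X-\frac{\nabla^2\rho}{\rho}-2AA^t .
\end{equation}
If $M$ is closed and Ricci flat, the first equation makes $\rho$ subharmonic. Hence $\rho$ is constant, $A=0$, and $X$ is Ricci flat. With bounded sectional curvature every collapse has local symmetries of this kind. This underlies both \cite{NT} and Rong's Bochner theorem for $F$-structures \cite{Ro}.

With only a Ricci bound the picture breaks down. Anderson \cite{An2} showed that the collapsing circle can be killed by gluing in a Schwarzschild metric, and such bubbles can become dense in $X$. There is then no open subset of $X$ over which the $M_i$ have bounded curvature, and the bubbles contribute unknown terms to (\ref{e:model}). Earlier work controls this by an extra hypothesis. Examples are a bound on the Euler characteristic in dimension four \cite{CT,Lo,SZ}, which leaves only finitely many bad points, and noncollapsing of local covers \cite{SX}. Our main result is that the unknown terms always have a sign.

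\begin{theorem}\label{t:local}
Let $(M^n_i,g_i,p_i)$, $n\ge4$, be complete with
\begin{equation}\label{e:ric}
\lambda_ig_i\le \Rc_{g_i}\le\Lambda_ig_i,\qquad \lambda_i\to\lambda\in\R,\quad\Lambda_i\to\Lambda\in\R .
\end{equation}
Suppose that, with the measures $m_i=\vol/\vol(B_1(p_i))$, they converge in the pointed measured Gromov Hausdorff sense to $(X,d,m)$. Let $\Omega\subseteq X$ be an open set on which $d$ is locally the distance of a smooth $(n-1)$-dimensional Riemannian metric $g$. Then $m=\rho\,\vol_g$ on $\Omega$ with $\rho$ positive and locally Lipschitz, and in the sense of distributions
\begin{gather}
\Delta\rho\ge-\Lambda\rho,\label{e:main1}\\
\lambda\rho\, g\;\le\;\rho\,\Rc_g-\nabla^2\rho\;\le\;\Big(\frac{R_g}{2}+\Lambda-\frac{n-2}{2}\lambda\Big)\rho\, g .\label{e:main2}
\end{gather}
\end{theorem}

\begin{remark}
The regularity of $\rho$ and the left inequality in (\ref{e:main2}) are known consequences of the lower Ricci bound. The new statements are (\ref{e:main1}) and the right inequality in (\ref{e:main2}). They show what an \emph{upper} Ricci bound leaves behind in the limit.
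\end{remark}

To use the maximum principle we must also cross the singular set of $X$.

\begin{definition}\label{d:smooth}
A compact metric space $X$ is \emph{smooth in codimension one} if there is a closed set $S$ such that $\Omega=X\setminus S$ is dense, the distance on $\Omega$ is locally that of a smooth Riemannian metric $g$, and $\vol_g(B_r(S)\setminus S)\le Cr^2$ for all $r>0$. Its dimension is that of $\Omega$.
\end{definition}

This class contains closed manifolds, orbifolds without mirror points, and spaces with conical or edge singularities. The condition concerns the metric space $X$ only. Nothing is assumed about the measure or about the manner of convergence.

\begin{theorem}\label{t:global}
Let closed manifolds $(M^n_i,g_i)$, $n\ge4$, satisfy (\ref{e:ric}) and converge to a compact space $X$ of dimension $n-1$ which is smooth in codimension one. Then:
\begin{enumerate}
\item $\Lambda\ge0$. In particular, Einstein manifolds with $\Rc=-(n-1)g$ cannot collapse to $X$.
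\item If $\Lambda=0$, then every limit measure is a constant multiple of $\vol_g$.
\item If $|\Rc_{g_i}|\to0$, then $0\le\Rc_g\le\frac12R_g\,g$ on $\Omega$. In particular, if $n=4$ then $g$ has nonnegative sectional curvature.
\end{enumerate}
\end{theorem}

For instance, a Berger sphere with positive Ricci curvature and some negative sectional curvature is not a limit of almost Ricci flat four manifolds, whatever their topology. One might expect the conclusion $\Rc_g=0$, as in \cite{NT}. This is false, and both inequalities in (3) are attained.

\begin{theorem}\label{t:example}
Let $\Sigma$ be a Riemannian two sphere of nonnegative curvature and let $n\ge4$. Then $\Sigma\times(\R/\mathbb Z)^{n-3}$ is a limit of closed $n$-manifolds with $|\Rc|\to0$.
\end{theorem}

The construction fills in cone singularities with the periodic Schwarzschild metric of Myers and Korotkin--Nicolai \cite{My,KN}. Firester \cite{Fi} used this filling, for cone angle $\pi$, to construct four manifolds with $2<\Rc<4$ and arbitrarily small diameter.

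Finally we give a consequence whose statement does not mention a limit space. It is a form of Gromov's almost flat theorem in which the Einstein equation and a Betti number replace the sectional curvature bound.

\begin{theorem}\label{t:flat}
For $n\ge 4$ there is $\epsilon(n)>0$ such that every closed $(M^n,g)$ with $\Rc=\lambda g$, $\lambda\diam^2\ge-\epsilon(n)$ and $b_1(M)\ge n-1$ is flat.
\end{theorem}

\begin{remark}
For $b_1=n$ this is known, see \cite{SX}; in that case the universal cover is noncollapsed. For $b_1=n-1$ the Einstein condition cannot be relaxed to $|\Rc|\diam^2\le\epsilon$. Anderson's examples \cite{An2} satisfy this bound and are not infranil.
\end{remark}

Let us describe the proof of Theorem \ref{t:local}. We lift harmonic coordinates on $X$ to harmonic maps $u_i$ on $M_i$. Two Bochner formulas, one for the gradients $\nabla u_i^a$ and one for their cross product, express the unknown terms in (\ref{e:model}) as defect measures of two quadratic expressions $Q$ and $q$ in $\nabla^2u_i$. The difficulty is that $q$ has no pointwise sign. Where $\langle\nabla u_i^a,\nabla u_i^b\rangle$ is close to its limit, the only defect is a twist which behaves like $A$. The remaining energy concentrates on a set of codimension greater than one. There we blow up, at scales which are still far larger than the bubbles, and find that the tensor $\frac12(\tr Q-q)I-Q$ is divergence free. A divergence free tensor carried by so small a set must have a kernel of dimension at least two, and this gives all the signs. We never need to know what the bubbles are.

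Several ideas are borrowed. The use of a stress tensor to study defect measures follows Lin \cite{Li}. The relation between its rank and the dimension of its support is in the spirit of \cite{DR,ADHR}. The truncation in Section \ref{s:local} is that of Boccardo and Murat \cite{BM}, and the comparison in Section \ref{s:global} is a variant of one of Wylie and Yeroshkin \cite{WY}. One may think of (\ref{e:main1}) as a positive mass theorem for a cloud of bubbles, compare \cite{Mi}, and of (\ref{e:main2}) as an energy condition for effective matter, compare \cite{Bu}.

The paper is arranged as follows. Section \ref{s:not} fixes notation and lists the results we quote. Section \ref{s:id} contains identities on a single manifold. Section \ref{s:blow} constructs the blow up limits, and Section \ref{s:conc} uses them to control the concentrated energy. Theorem \ref{t:local} is proved in Section \ref{s:local}, and Theorems \ref{t:global} and \ref{t:flat} in Section \ref{s:global}. Section \ref{s:future} says what is left open. Theorem \ref{t:example} is proved in Appendix \ref{s:ex}.

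\section{Notation}\label{s:not}

Throughout,
\[
k=n-1,\qquad \beta=k-\tfrac32 .
\]
Repeated indices are summed from $1$ to $k$, $\Delta=\dv\nabla$, and $\av$ denotes a mean value. For a function $\varphi$ on $\R^k$ we write $\varphi_a,\varphi_{ab}$ for its partial derivatives. When a map $u$ to $\R^k$ is given, we also write $\varphi$ for $\varphi\circ u$.

We freely use volume doubling and the Poincar\'e inequality under a lower Ricci bound. We also use the interior $L^\infty$ gradient bound and $L^2$ Hessian bound for bounded harmonic functions. In addition we need the following facts.

\begin{enumerate}
\item[(A)] \cite{St,Oh} The limit $(X,d,m)$ satisfies $CD(\lambda,n)$ and the measure contraction property. Thus if $X$ is compact and $x\in X$, there is a probability measure on minimizing geodesics $c:[0,1]\to X$ starting at $x$, for which $c(1)$ has law $m/m(X)$ and $c(t)$ has law at most $Ct^{-n}m$. The constant $C$ does not depend on $x$.

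\item[(B)] \cite{Ha} If a closed convex ball in a smooth Riemannian manifold satisfies $CD(\lambda,\infty)$ for a measure of full support, then the measure is $e^f\vol$, with $f$ locally Lipschitz and semiconcave in the interior. This applies to small balls in $\Omega$. We write $\rho=e^f$ and $\Delta_f=\Delta+\langle\nabla f,\nabla\,\cdot\,\rangle$. Note that $\nabla^2f$ and $\nabla^2\rho$ are Radon measures.

\item[(C)] \cite{AH} Consider converging balls with a common lower Ricci bound. A sequence bounded in $W^{1,2}$ subconverges strongly in $L^2$, and the energy is lower semicontinuous. A harmonic function on the limit ball is, on any smaller ball and along a subsequence, a uniform limit of harmonic functions. Inner products of the gradients of these functions converge strongly in $L^p_{loc}$ for all $p<\infty$.

\item[(D)] \cite{CC1,CC2,ChN} Suppose $\Rc_{g_i}\ge-o(1)$ and $R_i\to\infty$. Let $v_i:B_{R_i}(x_i)\to\R^k$ be harmonic and uniformly Lipschitz, with $v_i(x_i)=0$ and
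\[
\av_{B_R(x_i)}\big(|\langle\nabla v^a_i,\nabla v^b_i\rangle-\delta^{ab}|+|\nabla^2v_i|^2\big)\to0\quad\text{for all }R\ge1 .
\]
Then a subsequence of $(M_i,x_i)$ converges to a product $\R^k\times F$, and $v_i$ converges to the projection. Also, whenever manifolds with $\Rc\ge -o(1)$ converge to $\R^k$, the limit measure is a multiple of Lebesgue measure.

\item[(E)] In (D), suppose that $|\Rc_{g_i}|\to0$ and that $F$ is not a point. Then $\langle\nabla v^a_i,\nabla v^b_i\rangle(x_i)\to\delta^{ab}$. Indeed, the limit has Hausdorff dimension at least $k+1=n$, so it is noncollapsed and its singular set has codimension at least two \cite{CC2}. That set is invariant under $\R^{n-1}$, so it is empty. The metrics therefore converge in $C^{1,\alpha}$ \cite{An1,CC2}, and the $v_i$ converge in $C^1$.
\end{enumerate}

\section{Bochner Formulas and the Stress Tensor}\label{s:id}

Let $u=(u^1,\dots,u^k)$ be a harmonic map from an open subset of an $n$-manifold to $\R^k$, with $|\nabla u|\le C_0$. Let $Z$ be the vector field dual to $*(du^1\wedge\dots\wedge du^k)$. It is defined up to sign, and the sign will never matter. Put
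\begin{gather*}
G^{ab}=\langle\nabla u^a,\nabla u^b\rangle,\qquad P^{ab,c}=\langle\nabla G^{ab},\nabla u^c\rangle,\\
Q^{ab}=\langle\nabla^2u^a,\nabla^2u^b\rangle,\qquad q=-\tr(\nabla Z\circ\nabla Z).
\end{gather*}
Then $\dv Z=0$, $Z\perp\nabla u^a$ and $|Z|^2=\det G$. Our main object is the pair $E(u)=(Q,q)$. It satisfies $Q\ge0$, $\tr Q=|\nabla^2u|^2$ and $|E(u)|\le C_1|\nabla^2u|^2$, where $C_1=C_1(n,C_0)$. We write $G^*$ for the cofactor matrix of $G$.

\begin{lemma}
If $\varphi$ is smooth and $\varphi\circ u$, together with the compositions of the derivatives of $\varphi$, has compact support, then
\begin{gather}
\int\varphi\,\big(Q^{ab}+\Rc(\nabla u^a,\nabla u^b)\big)=\frac12\int G^{ab}G^{cd}\varphi_{cd},\label{e:b1}\\
\int\varphi\,\big(q-\Rc(Z,Z)\big)=\int\varphi_c\,G^*_{ab}\big(P^{cb,a}-\tfrac12P^{ab,c}\big),\label{e:b2}\\
\int\varphi\,P^{ab,c}=-\int G^{ab}G^{cd}\varphi_d,\qquad \int G^{cd}\varphi_d=0 .\label{e:b3}
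\end{gather}
\end{lemma}

\begin{proof}
Since $\Delta(\varphi\circ u)=G^{cd}\varphi_{cd}$, (\ref{e:b1}) is Bochner's formula. For (\ref{e:b3}) integrate the divergences of $\varphi G^{ab}\nabla u^c$ and $\varphi\nabla u^c$.

As $\dv Z=0$, we have $\dv(\nabla_ZZ)=\Rc(Z,Z)-q$. So the left side of (\ref{e:b2}) equals $\int\varphi_c\langle\nabla_ZZ,\nabla u^c\rangle$. The tensor $Z\otimes Z+G^*_{ab}\nabla u^a\otimes\nabla u^b$ is $\det G$ times the inverse metric. This is clear for independent vectors $\nabla u^a$, and it is a polynomial identity, so it always holds. Since $Z\perp\nabla u^c$ and $\Delta u^c=0$, we get
\[
\langle\nabla_ZZ,\nabla u^c\rangle=-\nabla^2u^c(Z,Z)=G^*_{ab}\nabla^2u^c(\nabla u^a,\nabla u^b).
\]
It remains to insert
\begin{equation}\label{e:hess}
2\nabla^2u^c(\nabla u^a,\nabla u^b)=P^{cb,a}+P^{ca,b}-P^{ab,c}.\qedhere
\end{equation}
\end{proof}

\begin{definition}
Let $\gamma=(\gamma^{ab})$ be positive definite, with inverse $(\gamma_{ab})$. The \emph{stress tensor} of a pair $(Q,q)$ is
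\[
T_\gamma(Q,q)=\frac12\Big(\gamma_{ab}Q^{ab}-\frac{q}{\det\gamma}\Big)\gamma-Q .
\]
The \emph{admissible cone} $\cC_\gamma$ is the convex cone of pairs with
\begin{equation}\label{e:cone}
q\ge0,\qquad 0\le Q\le\frac12\Big(\gamma_{ab}Q^{ab}+\frac{q}{\det\gamma}\Big)\gamma .
\end{equation}
\end{definition}

Replacing $u$ by $Lu$ with $L\in GL(k)$ replaces $(G,Q,q)$ by $(LGL^t,LQL^t,(\det L)^2q)$. Both notions are covariant under this action. So we may normalize $\gamma=I$ when convenient, and $\cC_\gamma$ depends continuously on $\gamma$.

The next lemma says that the stress tensor is almost divergence free. It is a form of the contracted Bianchi identity. It does not require $u$ to be a submersion.

\begin{lemma}\label{l:cons}
Let $h=G-I$, and let $Y$ be a smooth vector field on $\R^k$ for which $\mathcal K=u^{-1}(\operatorname{supp}Y)$ is compact. Then
\[
\Big|\int T_I(Q,q)^{ab}\,\partial_aY_b\Big|\le C(n,C_0)\|Y\|_{C^3}\int_{\mathcal K}\big(|h|^2+|h||\nabla^2u|+|\Rc|\big).
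\]
\end{lemma}

\begin{proof}
Write $\approx$ for equality up to an error bounded by the right side. By the second identity in (\ref{e:b3}), we may replace $G^{ab}$ by $h^{ab}$ on the right of (\ref{e:b1}) and of the first identity in (\ref{e:b3}). Also $G^*=I+O(|h|)$ and $|P|\le C|\nabla^2u|$. So if $\varphi$ is a first derivative of a component of $Y$,
\begin{gather*}
\int\varphi Q^{ab}\approx\frac12\int h^{ab}\varphi_{cc},\\
\int\varphi q\approx\int\varphi_c\big(P^{ca,a}-\tfrac12P^{aa,c}\big)\approx-\int h^{ab}\varphi_{ab}+\frac12\int h^{aa}\varphi_{cc}.
\end{gather*}
Hence $\int\varphi(\tr Q-q)\approx\int h^{ab}\varphi_{ab}$, and
\[
\int T_I(Q,q)^{ab}\,\partial_aY_b\approx\frac12\int h^{ab}\partial_aW_b,\qquad W_b=\partial_b\partial_cY_c-\partial_c\partial_cY_b .
\]
The last integral vanishes, because $\partial_aW_a=0$ and $\int G^{ab}\partial_aW_b=0$ by (\ref{e:b3}).
\end{proof}

We also need a pointwise statement. For $\gamma>0$ and an array $p=(p^{ab}_c)$ symmetric in $a,b$, put
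\begin{gather*}
H^{c,ab}=\tfrac12\big(\gamma^{ad}p^{cb}_d+\gamma^{bd}p^{ca}_d-\gamma^{cd}p^{ab}_d\big),\qquad \tau^c=-\gamma_{ab}H^{c,ab},\\
E_0(\gamma,p)=\big(\gamma_{cd}\gamma_{c'd'}H^{a,cc'}H^{b,dd'}+\tau^a\tau^b,\ \ \det\gamma\cdot\tau^c\gamma_{ab}p^{ab}_c\big).
\end{gather*}
The pair $E_0$ is quadratic in $p$.

\begin{lemma}\label{l:point}
At a point where $G\ge c_0I>0$, let $\xi=Z/|Z|$ and write $dG=p_c\,du^c+G'\xi^\flat$. Then
\[
\dist\big(E(u)-E_0(G,p),\,\cC_G\big)\le C(n,c_0,C_0)\,|G'|\,|\nabla^2u| .
\]
\end{lemma}

\begin{proof}
We may assume $G=I$ at the point, so that the $e_a=\nabla u^a$ and $\xi$ are orthonormal. By (\ref{e:hess}) we have $\nabla^2u^c(e_a,e_b)=H^{c,ab}$, and so $\nabla^2u^c(\xi,\xi)=\tau^c$. The matrix $B_{ab}=\nabla^2u^a(e_b,\xi)$ equals $A+\frac12G'$ with $A$ antisymmetric. The components of $\nabla Z$ are
\begin{gather*}
\langle\nabla_{e_b}Z,e_a\rangle=-B_{ab},\qquad\langle\nabla_\xi Z,e_a\rangle=-\tau^a,\\
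\langle\nabla_{e_a}Z,\xi\rangle=\tfrac12\tr p_a,\qquad\langle\nabla_\xi Z,\xi\rangle=\tfrac12\tr G'.
\end{gather*}
Therefore
\begin{align*}
E(u)-E_0(I,p)&=\big(2BB^t,\,-\tr(B^2)-\tfrac14(\tr G')^2\big)\\
&=(2AA^t,|A|^2)+O(|G'||\nabla^2u|).
\end{align*}
The nonzero eigenvalues of $AA^t$ occur in pairs, so $2AA^t\le|A|^2I$. Thus $(2AA^t,|A|^2)\in\cC_I$.
\end{proof}

\section{Construction of Tangent Measures}\label{s:blow}

From now until the end of Section \ref{s:local} we are in the setting of Theorem \ref{t:local}, near a fixed point of $\Omega$. We may pass to subsequences freely.

Since $\nabla f$ is locally bounded, there are $\Delta_f$-harmonic coordinates $u$ on a small ball about this point. They lie in $W^{2,p}$ for all $p<\infty$, and so are $C^1$. We use them to identify the ball with a subset of $\R^k$. Let $\gamma^{ab}=\langle\nabla u^a,\nabla u^b\rangle\in W^{1,p}$.

After shrinking the ball, (C) gives harmonic maps $u_i$ on the corresponding balls of $M_i$ which converge uniformly to $u$, with $|\nabla u_i|\le C_0$ and $\int|\nabla^2u_i|^2dm_i\le C$. Fix Euclidean balls $D'\Subset D$ about our point, compactly contained in the image of $u$. For large $i$ the map $u_i$ is proper over $D$. Writing $G_i$ for the matrix $G$ of $u_i$, we have $G_i-\gamma\circ u_i\to0$ in $L^p(u_i^{-1}(D),m_i)$ for all $p<\infty$. Define measures on $D$ by
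\[
\bE_i=(u_i)_*\big(E(u_i)\,m_i\big),\qquad e_i=(u_i)_*\big(|\nabla^2u_i|^2m_i\big).
\]
We may assume that they converge weakly to $\bE$ and $e$.

Fix $r_0>0$ with $3r_0<\dist(D',\partial D)$. Taking the trace of (\ref{e:b1}), passing to the limit and integrating by parts gives $\int\varphi\,de\le C\int(|\partial\varphi||\partial\gamma|+\varphi)\,dy$ for $\varphi\ge0$. Since $\partial\gamma\in L^{2k}$, there is $K_0>0$ with
\begin{equation}\label{e:K0}
e(\bar B_r(y))\le K_0r^\beta\qquad\text{for }y\in\bar D',\ r\le r_0 .
\end{equation}

Fix $\eta>0$. The \emph{bad set} and its image are
\[
\cB_i=\{x\in u_i^{-1}(D'):|G_i(x)-\gamma(u_i(x))|>\eta\},\qquad S_i=u_i(\cB_i).
\]
We have $m_i(\cB_i)\to0$, but $\cB_i$ may carry a definite amount of energy. The following lemma says that, at a bad point, one cannot reach the scale of the collapsing circle while keeping a bound like (\ref{e:K0}).

\begin{lemma}\label{l:flat}
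Let $x_i\in\cB_i$, $y_i=u_i(x_i)\to y$ and $0<r_i\to0$. Suppose that for some $K$ we have $e_i(B_s(y_i))\le Ks^\beta$ for all $s\in[r_i,r_0]$. Then $(M_i,r_i^{-2}g_i,x_i)$ converges to $\R^k$, and $(u_i-y_i)/r_i$ subconverges to a linear map whose matrix $G$ is $\gamma(y)$. Moreover, for each $R\ge1$ and large $i$,
\begin{equation}\label{e:vol}
u_i^{-1}(B_{Rr_i}(y_i))\subseteq B_{CRr_i}(x_i),\qquad C^{-1}r_i^{k+1/4}\le m_i(B_{r_i}(x_i))\le Cr_i^{k-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
After a linear change, which only alters constants, $\gamma(y)=I$. Call a scale $s$ \emph{flat} if $(u_i-y_i)/s$ is a $\delta$-Gromov Hausdorff approximation from $B_{1/\delta}(x_i)\subseteq(M_i,s^{-2}g_i)$ to $B_{1/\delta}(0)\subseteq\R^k$. By the last statement in (D), we can fix $\delta<\frac1{10}$ so that every sufficiently small flat scale satisfies
\[
2^{k-1/4}\le m_i(B_s(x_i))/m_i(B_{s/2}(x_i))\le2^{k+1/4}.
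\]
The map $u$ is $C^1$ and its differential at $y$ is an isometry. So there is a small $s_0>0$ such that, for each $s'>0$, all scales in $[s',s_0]$ are flat when $i$ is large. Let $s_i$ be the infimum of those $s\in[r_i,s_0]$ for which all scales in $[s,s_0]$ are flat. Then $s_i\to0$, and
\[
C^{-1}s^{k+1/4}\le m_i(B_s(x_i))\le Cs^{k-1/4}\qquad\text{for }s_i\le s\le s_0 .
\]
Since $u_i(B_s(x_i))\subseteq B_{Cs}(y_i)$, for these $s$ we get
\[
s^2\av_{B_s(x_i)}|\nabla^2u_i|^2\le Cs^{2+\beta-k-1/4}=Cs^{1/4}.
\]
Apply the Poincar\'e inequality and sum over dyadic scales. This gives
\[
\av_{B_s(x_i)}\Big|G_i-\av_{B_{s'}(x_i)}G_i\Big|\le C(s')^{1/8}\qquad\text{for }s_i\le s\le s'\le s_0 .
\]
Let $i\to\infty$ and then $s'\to0$. We find that the mean of $|G_i-I|$ over $B_{Rs_i}(x_i)$ tends to zero for every $R\ge1$.

Thus (D) applies to $(M_i,s_i^{-2}g_i,x_i)$, and each subsequential limit is a product $\R^k\times F$. If $F$ were not a point, (E) would give $G_i(x_i)\to I$, contrary to $x_i\in\cB_i$. So the limit is $\R^k$, and all scales in $[s_i/2,2s_i]$ are flat for large $i$. This forces $s_i=r_i$.

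It remains to prove the inclusion in (\ref{e:vol}). If $s=d(x,x_i)\in(r_i,s_0]$, then $s$ is flat, so $|u_i(x)-y_i|\ge s/2$. If $d(x,x_i)>s_0$, then $|u_i(x)-y_i|$ is bounded below, because $u_i\to u$ uniformly and $u$ is injective on the closed ball.
\end{proof}

For $y\in S_i$ and $K>K_0$ define the \emph{stopping radius}
\[
r_i(y,K)=\sup\{r\le r_0:e_i(B_r(y))>Kr^\beta\}.
\]
For fixed $K$ and large $i$, this set of radii is nonempty for every $y\in S_i$. Otherwise we could apply Lemma \ref{l:flat} with $r_i$ so small that the rescaled limit is $\R^n$. By (\ref{e:K0}), $r_i(\cdot,K)\to0$ uniformly on $S_i$. For large $i$ and $r=r_i(y,K)$ it follows that
\begin{equation}\label{e:stop}
e_i(B_r(y))=Kr^\beta,\qquad e_i(B_s(y))\le Ks^\beta\quad\text{for }r\le s\le r_0 .
\end{equation}

\begin{definition}
Let $\gamma_0$ be a positive definite matrix. A \emph{$\gamma_0$-tangent measure} is a pair valued Radon measure $\tilde\bE=(\tilde Q,\tilde q)$ on $\R^k$ such that, with $\tilde e=\tr\tilde Q$,
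\begin{enumerate}
\item $\tilde Q\ge0$ and $|\tilde\bE|\le C_1\tilde e$;
\item $\tilde e(\bar B_1)\ge1$, and $\tilde e(B_R)\le R^\beta$ for all $R\ge1$;
\item $\partial_aT_{\gamma_0}(\tilde\bE)^{ab}=0$ in the sense of distributions.
\end{enumerate}
\end{definition}

\begin{prop}\label{p:tangent}
Let $K>K_0$, $y_i\in S_i$, $y_i\to y$ and $r_i=r_i(y_i,K)$. Then the measures $\tilde\bE_i(\,\cdot\,)=\bE_i(y_i+r_i\,\cdot\,)/(Kr_i^\beta)$ subconverge to a $\gamma(y)$-tangent measure.
\end{prop}

\begin{proof}
Subconvergence and conditions 1 and 2 follow from (\ref{e:stop}). To prove condition 3, choose $x_i\in\cB_i$ over $y_i$ and apply Lemma \ref{l:flat}. We work with the metric $r_i^{-2}g_i$, the map $v_i=(u_i-y_i)/r_i$, and the volume $\tilde m_i$ normalized so that $B_1(x_i)$ has mass one. Then
\[
\tilde\bE_i=\theta_i^{-1}(v_i)_*\big(E(v_i)\tilde m_i\big),\qquad\theta_i=\frac{Kr_i^{\beta+2}}{m_i(B^{g_i}_{r_i}(x_i))}.
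\]
By (\ref{e:vol}), $C^{-1}r_i^{3/4}\le\theta_i\le Cr_i^{1/4}$. So $\theta_i\to0$, and the rescaled Ricci curvature is $O(r_i^2)=o(\theta_i)$.

Choose $L_i\to\gamma(y)^{-1/2}$ so that, for the map $L_iv_i$, the matrix $h_i=G-I$ has mean zero on $B_1(x_i)$. By (\ref{e:stop}), for each $R\ge1$ and large $i$,
\[
\int_{B_R(x_i)}|\nabla h_i|^2\le C\int_{B_R(x_i)}|\nabla^2v_i|^2\le C\theta_iR^\beta .
\]
By the Poincar\'e inequality and (C), $h_i/\sqrt{\theta_i}$ subconverges strongly in $L^2_{loc}$ to a function $h$ on $\R^k$. It has mean zero on $B_1$, and $\int_{B_R}|\nabla h|^2\le CR^\beta$.

By (\ref{e:vol}), the preimage under $L_iv_i$ of a compact set stays in a ball of fixed radius. So we may use (\ref{e:b1}), which gives $\int h_i^{ab}(\delta^{cd}+h_i^{cd})\varphi_{cd}=O(\theta_i)$ for each test function $\varphi$. Dividing by $\sqrt{\theta_i}$ shows that $h$ is harmonic. Since $\beta<k$, the mean value inequality gives $\nabla h=0$, and hence $h=0$.

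Thus $\int_{B_R(x_i)}|h_i|^2=o(\theta_i)$ for each $R$. For fixed $Y$, the right side of Lemma \ref{l:cons}, applied to $L_iv_i$, is therefore $o(\theta_i)$. Divide by $\theta_i$, pass to the limit and undo the linear change. This is condition 3.
\end{proof}

\section{The Concentrated Part of the Defect}\label{s:conc}

We first show that a tangent measure which points in a single direction points into the admissible cone. We then use a martingale argument to find scales at which this happens.

\begin{lemma}\label{l:rank}
For every $\epsilon>0$ there is $\delta\in(0,1)$ with the following property. Let $\gamma_0\in\gamma(\bar D')$, let $\tilde\bE$ be a $\gamma_0$-tangent measure, and let $\Pi$ be a constant pair with $|\Pi|\le C_1$. Suppose that
\[
\Big|\int\psi\,d(\tilde\bE-\Pi\tilde e)\Big|\le\delta
\]
for every $1$-Lipschitz $\psi$ supported in $B_{1/\delta}$. Then $\dist(\Pi,\cC_{\gamma_0})<\epsilon$.
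\end{lemma}

\begin{proof}
The conditions on a tangent measure are closed under weak limits. By compactness it suffices to show that $\tilde\bE=\Pi\tilde e$ implies $\Pi\in\cC_{\gamma_0}$.

Write $\Pi=(Q,q)$ and $T=T_{\gamma_0}(\Pi)$. Then $Q\ge0$ and $T^{ab}\partial_a\tilde e=0$. So the nonzero measure $\tilde e$ is invariant under translations by the range of $T$, and $\tilde e(B_R)\ge cR^{\operatorname{rank}T}$ for large $R$. Hence $\operatorname{rank}T\le\beta$. As the rank is an integer, it is at most $k-2$.

Now normalize $\gamma_0=I$, so that $T=\sigma I-Q$ with $\sigma=\frac12(\tr Q-q)$. The eigenvalues of $Q$ are then $\sigma,\sigma,\mu_3,\dots,\mu_k$, all nonnegative. It follows that
\[
q=\tr Q-2\sigma=\mu_3+\dots+\mu_k\ge0,
\]
and that $\frac12(\tr Q+q)=\sigma+\mu_3+\dots+\mu_k$ is at least as large as every eigenvalue of $Q$.
\end{proof}

\begin{prop}\label{p:cover}
Let $\epsilon>0$. For large $i$ there is a countable disjoint union $W_i\subseteq D$ of half open cubes with $e_i(S_i\setminus W_i)\le\epsilon$, such that each of its cubes $J$ satisfies $e_i(J)>0$ and
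\begin{equation}\label{e:cube}
\diam J\le\epsilon,\qquad m_i(u_i^{-1}J)\le\epsilon\,e_i(J),\qquad
\dist\Big(\frac{\bE_i(J)}{e_i(J)},\cC_{\gamma(y_J)}\Big)\le\epsilon
\end{equation}
for some $y_J\in J$.
\end{prop}

\begin{proof}
Take $\delta$ from Lemma \ref{l:rank}. We shall choose a large integer $t$ and then a large integer $N$, both independent of $i$.

Translate the dyadic grid of $\R^k$ by a vector $\omega$ chosen uniformly from $[0,1]^k$. For $l\ge0$ let $J_l(y)$ be the cube of side $2^{-l}$ containing $y$. Extend $e_i$ and $\bE_i$ by zero, and define $e_i$-almost everywhere
\[
\Pi_l(y)=\frac{\bE_i(J_l(y))}{e_i(J_l(y))},\qquad
V_l(y)=\frac1{e_i(J_l(y))}\int_{J_l(y)}|\Pi_{l+2t}-\Pi_l|^2\,de_i .
\]
The $\Pi_l$ form a martingale with respect to $e_i$, bounded by $C_1$. Its increments are orthogonal, so for every $\omega$
\begin{equation}\label{e:mart}
\sum_l\int V_l\,de_i\le Ct .
\end{equation}

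For $1\le j\le N$ and $y\in S_i$ put $K_j=2^{j\beta}K_0$ and $r^j(y)=r_i(y,K_j)$. These radii decrease with $j$, and (\ref{e:stop}) gives $r^{j+1}\le r^j/2$. Define the integer $l_j(y)$ by
\[
2^tr^j(y)\le2^{-l_j(y)}<2^{t+1}r^j(y).
\]
The integers $l_1(y),\dots,l_N(y)$ are distinct, do not depend on $\omega$, and are positive for large $i$. By (\ref{e:mart}) there is $j=j(i)$ for which $\int_{S_i}V_{l_j(y)}(y)\,de_i(y)$ has expectation at most $Ct/N$.

Call $y\in S_i$ \emph{good} if, with $l=l_j(y)$ and $r=r^j(y)$,
\[
B_{2^{t/2}r}(y)\subseteq J_l(y)\qquad\text{and}\qquad V_l(y)\le2^{-4t\beta}.
\]
For each $y$ the first condition fails with probability at most $C2^{-t/2}$. So the expected $e_i$-measure of the set of points of $S_i$ which are not good is at most $C2^{-t/2}+Ct2^{4t\beta}/N$. This is less than $\epsilon$ if $t$ and then $N$ are large. Fix $\omega=\omega(i)$ for which the measure is less than $\epsilon$. Let $W_i$ be the union of the cubes $J_{l_j(y)}(y)$ over all good $y$. It is the disjoint union of the maximal ones.

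We claim that for large $i$ each of these cubes satisfies (\ref{e:cube}) with $y_J=y$. If not, take a sequence of good points $y_i$ for which this fails, with $j$ constant and $y_i$ convergent. Write $r$, $l$ and $J$ for the corresponding radius, generation and cube. We have $\diam J\to0$ and $e_i(J)\ge K_jr^\beta$, while (\ref{e:vol}) and doubling give $m_i(u_i^{-1}J)=O(r^{k-1/4})=o(r^\beta)$. So the first two conditions hold for large $i$.

For the third, rescale as in Proposition \ref{p:tangent}. Then $\tilde e_i(J)\le C2^{t\beta}$, and the cubes of generation $l+2t$ have side at most $2^{1-t}$. Take $t$ with $2^{t/2}\ge1/\delta$, so that $B_{1/\delta}\subseteq J$. If $\psi$ is $1$-Lipschitz and supported in $B_{1/\delta}$, then
\begin{align*}
\Big|\int\psi\,d\big(\tilde\bE_i-\Pi_l(y_i)\tilde e_i\big)\Big|
&\le\Big|\int\psi\,d\big(\tilde\bE_i-\Pi_{l+2t}\tilde e_i\big)\Big|+\delta^{-1}V_l(y_i)^{1/2}\,\tilde e_i(J)\\
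&\le C2^{-t}\delta^{-\beta}+C\delta^{-1}2^{-t\beta}.
\end{align*}
For the first term we used that $\tilde\bE_i-\Pi_{l+2t}\tilde e_i$ has integral zero on each cube of generation $l+2t$. Here $C$ depends only on $k$ and $C_1$, so the right side is at most $\delta$ for large $t$. Now pass to a limit using Proposition \ref{p:tangent}. Lemma \ref{l:rank} shows that the third condition also holds for large $i$ along a subsequence, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:local}}\label{s:local}

The \emph{defect} is the pair valued measure $\mathbf D=\bE-E_0(\gamma,\partial\gamma)\,m$. We first show that it takes values in the admissible cone, and then we compute it.

The cone $\cC_\gamma$ is cut out by the inequalities $\ell_\gamma\ge0$, where $\ell_\gamma(Q,q)$ is one of
\[
q,\qquad Q(v,v),\qquad\frac12\Big(\gamma_{ab}Q^{ab}+\frac q{\det\gamma}\Big)\gamma(v,v)-Q(v,v)\qquad(v\in\R^k).
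\]

\begin{prop}\label{p:sign}
For each such $\ell$ and each $0\le\varphi\in C^\infty_c(D')$ we have $\int\varphi\,\ell_\gamma(d\mathbf D)\ge0$.
\end{prop}

\begin{proof}
Fix a small $\eta>0$. Choose a smooth $\hat\gamma$ with $\|\hat\gamma-\gamma\|_{C^0(D)}+\|\hat\gamma-\gamma\|_{W^{1,2}(D)}\le\eta$. The constants $C$ below do not depend on $\eta$.

Let $w_i=G_i-\hat\gamma\circ u_i$, and let $\bar w_i$ be obtained by truncating each entry at $\pm2\eta$. Then $\bar w_i=w_i$ on $u_i^{-1}(D')\setminus\cB_i$, and $\bar w_i\to\gamma-\hat\gamma$ strongly in $L^2$. We have
\[
\int\varphi|\nabla\bar w_i|^2dm_i=\int\varphi\langle\nabla\bar w_i,\nabla G_i\rangle\,dm_i-\int\varphi\langle\nabla\bar w_i,\nabla(\hat\gamma\circ u_i)\rangle\,dm_i .
\]
Move the derivative off $\bar w_i$ in both terms. The first is at most $C\eta$, because $\nabla G_i$ and $\Delta G_i$ are bounded in $L^1$. In the second, the integrand now involves only $\bar w_i$, $G_i$ and smooth functions of $u_i$. So that integral converges to $\int\varphi\langle\nabla(\gamma-\hat\gamma),\nabla\hat\gamma\rangle\,dm=O(\eta)$. Therefore
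\begin{equation}\label{e:trunc}
\limsup_{i\to\infty}\int_{u_i^{-1}(D')\setminus\cB_i}\varphi|\nabla w_i|^2dm_i\le C\eta .
\end{equation}

Apply Lemma \ref{l:point} on $u_i^{-1}(D')\setminus\cB_i$. There $|G_i-\gamma\circ u_i|\le\eta$ and $|p-\partial\hat\gamma\circ u_i|+|G'|\le C|\nabla w_i|$. Put $\Theta_i=|\nabla^2u_i|+|\partial\hat\gamma|\circ u_i$, so that $\limsup\|\Theta_i\|_{L^2}\le C$, and let $\Phi=\ell_\gamma(E_0(\gamma,\partial\hat\gamma))$, a continuous function on $D$. We obtain
\begin{equation}\label{e:good}
\ell_{\gamma\circ u_i}(E(u_i))\ge\Phi\circ u_i-C|\nabla w_i|\Theta_i-C\eta\Theta_i^2\qquad\text{on }u_i^{-1}(D')\setminus\cB_i .
\end{equation}

Given $\epsilon>0$, take $W_i$ from Proposition \ref{p:cover}. Split the integral $\int\varphi\,\ell_{\gamma\circ u_i}(E(u_i))\,dm_i$ into three parts.
\begin{itemize}
\item On $u_i^{-1}(W_i)$, sum over the cubes and use (\ref{e:cube}). Since $\varphi$ and $\gamma$ are uniformly continuous, this part is at least $-o_\epsilon(1)$, uniformly in $i$.
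\item The part over $\cB_i\setminus u_i^{-1}(W_i)$ is at least $-Ce_i(S_i\setminus W_i)\ge-C\epsilon$.
\item On the rest use (\ref{e:good}) and (\ref{e:trunc}). The first two sets have total $m_i$-measure at most $C\epsilon+o(1)$. So this part is at least $\int\varphi\Phi\,dm-C\sqrt\eta-C\epsilon\sup|\Phi|-o(1)$.
\end{itemize}
Let $i\to\infty$ and then $\epsilon\to0$. This gives $\int\varphi\,\ell_\gamma(d\bE)\ge\int\varphi\Phi\,dm-C\sqrt\eta$. As $\eta\to0$, $\Phi$ converges in $L^1$ to $\ell_\gamma(E_0(\gamma,\partial\gamma))$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
By (\ref{e:ric}) we may assume that the pushforwards of $\Rc(\nabla u_i^a,\nabla u_i^b)\,m_i$ and $\Rc(Z_i,Z_i)\,m_i$ converge weakly. Their limits have the form $\Rc_H(\nabla u^a,\nabla u^b)\,m$ and $\Rc_V\det\gamma\;m$, where $\Rc_H$ is a measurable tensor, $\Rc_V$ is a measurable function, and
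\[
\lambda g\le\Rc_H\le\Lambda g,\qquad\lambda\le\Rc_V\le\Lambda .
\]
Formula (\ref{e:hess}) also holds on $\Omega$, where $\Delta u^c=-\langle\nabla f,\nabla u^c\rangle$. Hence
\[
E_0(\gamma,\partial\gamma)=\Big(\langle\nabla^2u^a,\nabla^2u^b\rangle+\langle\nabla f,\nabla u^a\rangle\langle\nabla f,\nabla u^b\rangle,\ \langle\nabla f,\nabla\det\gamma\rangle\Big).
\]

The right side of (\ref{e:b1}) converges to $\frac12\int\gamma^{ab}\Delta_f\varphi\,dm$. We evaluate this by the weighted Bochner formula
\[
\tfrac12\Delta_f\gamma^{ab}=\langle\nabla^2u^a,\nabla^2u^b\rangle+(\Rc_g-\nabla^2f)(\nabla u^a,\nabla u^b).
\]
This holds as an identity of measures. To see it, mollify $f$ and solve the Dirichlet problem with the boundary values of $u$. The solutions converge in $W^{2,p}$, hence in $C^1$, and the Hessians of the weights converge as measures.

By (\ref{e:b3}), the functions $P^{ab,c}$ of $u_i$ converge weakly in $L^2$ to those of $u$, while $G_i^*$ converges strongly. So the right side of (\ref{e:b2}) converges to
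\[
\int\varphi_c\det\gamma\;\Delta u^c\,dm=-\int\det\gamma\,\langle\nabla\rho,\nabla\varphi\rangle\,d\vol_g .
\]
Integrating by parts, this is the integral of $\varphi$ against the measure $\det\gamma\;\Delta\rho+\langle\nabla f,\nabla\det\gamma\rangle\,m$.

Since $\nabla^2\rho=\rho(\nabla^2f+df\otimes df)$, these computations give
\[
\mathbf D=\big(\mu(\nabla u^a,\nabla u^b),\ \det\gamma\cdot\nu\big),
\]
where, identifying functions with their multiples of $\vol_g$,
\[
\mu=\rho\,\Rc_g-\nabla^2\rho-\rho\,\Rc_H,\qquad\nu=\Delta\rho+\rho\,\Rc_V .
\]
By Proposition \ref{p:sign},
\[
\nu\ge0,\qquad0\le\mu\le\tfrac12(\tr_g\mu+\nu)\,g=\tfrac12\rho\,(R_g-\tr_g\Rc_H+\Rc_V)\,g .
\]
The first two inequalities give (\ref{e:main1}) and the left half of (\ref{e:main2}). For a unit vector $v$ we have
\[
\Rc_H(v,v)+\tfrac12(\Rc_V-\tr_g\Rc_H)\le\Lambda-\tfrac{k-1}2\lambda,
\]
so the last one gives the right half.
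\end{proof}

\section{Proof of Theorems \ref{t:global} and \ref{t:flat}}\label{s:global}

A subharmonic function can tend to $+\infty$ along a set of codimension two. The lower Ricci bound prevents $\rho$ from doing so.

\begin{lemma}\label{l:bounded}
In the setting of Theorem \ref{t:global}, let $m$ be any limit measure. Then $m(S)=0$, $\Omega$ is connected and $\rho$ is bounded.
\end{lemma}

\begin{proof}
Consider the unit vectors in $T\Omega$ whose geodesic first reaches $S$ at a time in $[r,\diam X]$. Each such geodesic spends time at least $r$ in $B_r(S)\setminus S$. Since the geodesic flow preserves Liouville measure, these vectors have measure at most $Cr^{-1}\vol_g(B_r(S)\setminus S)\le Cr$. Let $r\to0$. We see that for almost every $x\in\Omega$, only a null set of directions at $x$ leads to $S$ within time $\diam X$.

Fix such an $x$, and take the random geodesic $c$ of (A). If $c$ meets $S$, then for small fixed $t$ the point $c(t)$ lies in a fixed null subset of a normal ball about $x$. So almost surely $c$ stays in $\Omega$. It follows that $m(S)=0$ and that $\Omega$ is connected. It also follows that there is a set $\mathcal A$ of midpoints of minimizing geodesics from $x$ which lie in $\Omega$, with $m(\mathcal A)\ge c_1>0$ and $c_1$ independent of $x$.

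Take one of these geodesics, parametrized by arc length on $[0,2t_0]$, with midpoint $y$. Let $j(t)$ be the density of $\vol_g$ in polar coordinates about $x$. Put $H=j'/j$ and $H_f=H+f'$. By (\ref{e:main2}) we have $\nabla^2\rho\le\rho(\Rc_g-\lambda g)$. The right side is continuous, so by mollification this inequality restricts to every geodesic. Adding the Riccati inequality for $H$ gives, in the sense of measures on $(0,2t_0)$,
\begin{equation}\label{e:riccati}
H_f'\le-\frac{H^2}{k-1}-(f')^2+|\lambda|\le-\frac{H_f^2}{k}+|\lambda| .
\end{equation}
As $H_f$ is finite on $(0,2t_0)$, the second inequality gives $t_0H_f(t_0)\ge-C$ for either one sided value. We also have $tH^2/(k-1)\ge2H-(k-1)/t$. So the first inequality gives
\[
(tH_f)'\le f'-H+\frac{k-1}{t}+|\lambda|t .
\]
Integrate from $0$ to $t_0$, using $tH_f\to k-1$ and $j/t^{k-1}\to1$ as $t\to0$. We obtain
\[
\frac{\rho(x)}{\rho(y)}\,j(t_0)\le C\,t_0^{k-1},
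\]
where $C$ depends only on $n$, $\lambda$ and $\diam X$. Now integrate over $y\in\mathcal A$ in polar coordinates:
\[
\rho(x)\int_{\mathcal A}\rho^{-2}\,dm=\rho(x)\int_{\mathcal A}\rho^{-1}\,d\vol_g\le C .
\]
Choose $\rho_1$ with $m(\{\rho>\rho_1\})\le c_1/2$. Then the integral on the left is at least $c_1/(2\rho_1^2)$. This bounds $\rho$ almost everywhere, and hence everywhere by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}]
Pass to a subsequence along which the measures converge, and suppose $\Lambda\le0$. By Theorem \ref{t:local}, $\Delta\rho\ge-\Lambda\rho\ge0$ on $\Omega$. By the volume condition in Definition \ref{d:smooth}, logarithmic cutoffs of the distance to $S$ give Lipschitz functions $\chi_j\to1$ with compact support in $\Omega$ and $\int|\nabla\chi_j|^2d\vol_g\to0$. Testing with $\chi_j^2\rho$ and using Lemma \ref{l:bounded},
\[
\int\chi_j^2|\nabla\rho|^2d\vol_g\le4\int\rho^2|\nabla\chi_j|^2d\vol_g\to0 .
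\]
So $\rho$ is constant, and then $\Lambda=0$. As $m(S)=0$, this proves (1) and (2). If also $\lambda=0$, then (\ref{e:main2}) becomes $0\le\Rc_g\le\frac12R_gg$. In dimension three, the plane orthogonal to a unit vector $v$ has sectional curvature $\frac12R_g-\Rc_g(v,v)$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flat}]
If $\lambda\ge0$, then Bochner's theorem gives $n-1$ independent parallel vector fields, and $M$ is flat. So if the theorem fails, there are closed manifolds $M_i$ with $\Rc=-g_i$, $\diam M_i\to0$ and $b_1(M_i)\ge k$.

Let $\hat M_i\to M_i$ be a regular cover with group $\mathbb Z^k$. Pass to a pointed equivariant measured limit $(X,m,\Gamma)$. The closed abelian group $\Gamma$ preserves $m$, and it acts transitively because $\diam M_i\to0$. It is a Lie group by \cite{CN}. So $X$ is a connected abelian Lie group with an invariant length metric, and hence a quotient of a normed space \cite{Be}. The norm is Euclidean, since $X$ has a point with Euclidean tangent cone \cite{CC2}. Thus $X$ is a flat manifold of dimension at most $n$, and $m$ has constant density.

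We claim that $\dim X\ge k$. The elements of $\mathbb Z^k$ which move the base point by at most $1$ form a finite set, which generates $\mathbb Z^k$ for large $i$. Choose $a_1,\dots,a_k$ in this set with $|\det(a_1,\dots,a_k)|$ maximal. By Cramer's rule, every element of the set has coordinates in $[-1,1]$ in this basis. So the orbit of the base point under the subgroup generated by the $3a_j$ is $1$-separated. For every integer $R\ge1$, the closed ball of radius $3kR$ in $X$ therefore contains $R^k$ points at mutual distance at least $1$. This proves the claim.

If $\dim X=k$, then (\ref{e:main1}) with $\Lambda=-1$ reads $0\ge\rho$, which is absurd. If $\dim X=n$, then the convergence is $C^{1,\alpha}$ as in (E). The Ricci tensors then converge weakly to zero, which contradicts $\Rc=-g_i$.
\end{proof}

\section{Directions for Future Work}\label{s:future}

Theorems \ref{t:local} and \ref{t:global} ask only for Ricci bounds on the sequence. They do assume that the limit has codimension one and is smooth on the set considered. We have not removed these assumptions.

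\begin{problem}
Do parts (1) and (2) of Theorem \ref{t:global} hold for every compact limit of dimension $n-1$, with Hausdorff measure in place of $\vol_g$? Is every compact three dimensional limit of almost Ricci flat four manifolds an Alexandrov space of nonnegative curvature?
\end{problem}

Theorem \ref{t:example} realizes only special metrics among those allowed by Theorem \ref{t:global}.

\begin{problem}
Is every closed $(n-1)$-manifold with $0\le\Rc\le\frac12Rg$ a limit of almost Ricci flat $n$-manifolds?
\end{problem}

The examples use a small positive error in the vertical Ricci curvature. This suggests that exact solutions are more rigid.

\begin{problem}
If the $M_i$ in Theorem \ref{t:global} are Ricci flat, must $X$ be Ricci flat?
\end{problem}

\appendix
\section{Periodic Schwarzschild Fillings}\label{s:ex}

We recall the periodic Schwarzschild metric \cite{My,KN}. For its Riemannian form and smoothness see \cite{KRWY} and \cite[Section 4]{Fi}.

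Use cylindrical coordinates $(r,\phi,z)$ on $\R^3$. Let $\mathcal G$ be the Green function which has period one in $z$, satisfies $\Delta\mathcal G=2\pi\sum_{l\in\mathbb Z}\delta_{(0,0,l)}$, and for which $\mathcal G-\log r$ and its derivatives are $O(e^{-2r})$ as $r\to\infty$. For $0<\alpha\le\frac12$ put
\[
U=\int_{-\alpha/2}^{\alpha/2}\mathcal G(r,z-t)\,dt,\qquad w_r=r(U_r^2-U_z^2),\qquad w_z=2rU_rU_z,
\]
with $w(0,\frac12)=0$. The metric
\[
g_\alpha=e^{2U}d\tau^2+e^{-2U}\big(e^{2w}(dr^2+dz^2)+r^2d\phi^2\big)
\]
is Ricci flat and has period one in $z$. It closes up smoothly over $r=0$ when $\phi$ has period $2\pi$ and $\tau$ has a certain period $T_\alpha=4\pi\alpha e^{O(\alpha)}$, which depends continuously on $\alpha$.

We need two estimates, uniform in $\alpha$. First, integrate $w_r$ along $z=\frac12$ and then integrate $w_z$. For $r\ge1$ this gives
\begin{equation}\label{e:kasner}
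U=\alpha\log r+O(\alpha e^{-r}),\qquad w=\alpha^2\log r+c_\alpha+O(\alpha^2e^{-r}),
\end{equation}
where $c_\alpha=O(\alpha^2)$ is constant. The derivatives of the error terms obey the same bounds.

Second, let $U_0$ and $w_0$ be the corresponding functions for the Schwarzschild metric of mass $\alpha/2$. On $\{r\le1,\ |z|\le\frac12\}$ the function $U-U_0$ is $O(\alpha)$ in $C^1$, and $r|\nabla U_0|\le C$. Hence $w-w_0=O(\alpha)$ there. This region is therefore uniformly bi-Lipschitz to the same region of the Schwarzschild metric. In particular it has bounded diameter, and $|dz|\le C$ on it.

\begin{proof}[Proof of Theorem \ref{t:example}]
By taking products with a flat torus we may assume $n=4$. By Alexandrov's approximation theorem, $\Sigma$ is a limit of flat surfaces with finitely many cone points, all of angle less than $2\pi$. By a diagonal argument we may assume that $\Sigma$ is such a surface.

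Consider a cone point of angle $2\pi\vartheta$. Put
\[
R=\vartheta^{-1/\alpha^2},\qquad s=r/R,\qquad\bar z=z/R,\qquad\bar\tau=\vartheta R^{2\alpha-1}\tau,\qquad\bar g_\alpha=\vartheta^2R^{2\alpha-2}g_\alpha .
\]
By (\ref{e:kasner}), as $\alpha\to0$,
\begin{equation}\label{e:conelimit}
\bar g_\alpha\to ds^2+\vartheta^2s^2d\phi^2+d\bar z^2+d\bar\tau^2
\end{equation}
in $C^2$, uniformly for $s$ in compact subsets of $(0,\infty)$. Take the quotient by $z\mapsto z+\lfloor R\rfloor$. After multiplying $\bar z$ by a factor tending to $1$, it has period one. The period $\vartheta R^{2\alpha-1}T_\alpha$ of $\bar\tau$ is positive, continuous in $\alpha$, and tends to zero with $\alpha$. So for each small $L$ we can choose $\alpha$, separately at each cone point, so that this period equals $L$. These values of $\alpha$ tend to zero with $L$.

Start from the flat space $\Sigma\times\R/\mathbb Z\times\R/L\mathbb Z$, and fix a small $s_0<\frac12$. Near each cone point replace the region $s\le2s_0$ by the same region of $\bar g_\alpha$, interpolating between the two metrics on $s_0\le s\le2s_0$ with a fixed cutoff. The result $M_L$ is a smooth closed four manifold. It is Ricci flat outside the interpolation regions, and by (\ref{e:conelimit}) its Ricci curvature tends to zero uniformly as $L\to0$.

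It remains to identify the limit. Fix $s_1\in(0,s_0)$. Outside the tubes $\{s\le s_1\}$ the metric converges to the flat one, with the last circle shrinking. On $R^{-1}\le s\le s_1$ the coefficient of $ds^2+d\bar z^2$ in $\bar g_\alpha$ is $(1+o(1))s^{2(\alpha^2-\alpha)}$. On $s\le R^{-1}$, our second estimate shows that each point is within $CR^{\alpha-1}$ of $\{s=R^{-1}\}$ and that $|d\bar z|\le CR^{-\alpha}\to0$. So every point of a tube is within $s_1+o(1)$ of its boundary, and $|d\bar z|\le1+o(1)$ on all of $M_L$. The second fact shows that passing through the tubes shortens distances by at most $Cs_1+o(1)$. Since $s_1$ is arbitrary, $M_L$ converges to $\Sigma\times\R/\mathbb Z$.
\end{proof}

\end{document}
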